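# Critical bubble and decay exponents of the honeycomb false vacuum in dipolar supersolids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decay of a metastable honeycomb supersolid into stripes, so far modelled by a uniform bounce in one rigid unit cell, is treated as a spatially resolved field theory. Near the shear instability of the honeycomb, the critical bubble is found to be a weak, extended shear deformation. The thermal barrier vanishes as the fourth power of the shear sound speed, and the bounce action as its square. Each is fixed by elastic coefficients up to one dimensionless number, for which two-sided bounds are proved. On a narrow cylinder the exponent is obtained in closed form through the whole quantum-to-thermal crossover. Near the critical point of the phase diagram, all coefficients, the sound speeds and the instability line are derived from the extended Gross-Pitaevskii equation without fitting. For representative parameters the decay is thermal above about 0.1 nK. The limiting speed of a bubble front is a roton velocity, which does not soften at the instability.

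## I. Introduction

A metastable field decays by forming a localized bubble of the stable phase. The exponent of the rate is the action of Coleman's bounce at zero temperature [1], and the energy of a static critical bubble divided by $k_BT$ at high temperature [2]. Ultracold gases were proposed as simulators of this false-vacuum decay (FVD) [3], and it has since been observed in a ferromagnetic superfluid [4].

A planar dipolar gas has triangular, stripe and honeycomb supersolid phases that meet at a critical point [5,6]. Blakie showed that the honeycomb survives inside the stripe phase until its shear modulus vanishes, and left open how this instability line reaches the critical point [7]. Kirkby, Chomaz and Gasenzer simulated FVD in the resulting bistable region [8]. They compared the rate with a two-amplitude bounce in a single unit cell and inferred that quantum tunneling probably dominates at 5 nK. They found no critical bubble size. Their fronts moved near the shear sound speed, but did not slow down when that sound softened. Nucleation of a supersolid in a tube has since been simulated as well [9].

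A uniform bounce has an action proportional to the area chosen for it, and a rigid cell cannot shear. In this paper we remove both restrictions. Our main result is the pair of decay laws (14), with the bounds (15) and the microscopic coefficients (11).

Several of our tools are known from other systems:

- Nucleation near a spinodal goes back to Refs. [10], and its quantum version for liquids to Refs. [11]. We use the same type of power counting.
- Klein *et al.* [12] included elastic compatibility for a square-to-rectangle transition and found droplets unlike the stable phase. That problem has no cubic invariant, and its barrier in two dimensions is linear in the soft modulus.
- Envelope equations for hexagons and stripes, including quadratic gradient terms, are familiar from convection [13].
- A Boussinesq lump has been used as the thermal saddle point of a superconducting film [14].

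Section II gives the model and its envelope theory. Section III describes the critical bubble and its front, and Sec. IV the decay rates. Derivations are in the appendices. The effective theories are leading orders of systematic expansions, and the inequalities are exact within them.

## II. System

### A. Model

We use the dimensionally reduced model of Ref. [8], with a Gaussian axial profile of fixed width $\ell$. With $\rho=|\psi|^2$, the grand potential is

$$
\Omega=\int d^2x\left[\frac{\hbar^2}{2m}|\nabla\psi|^2-\mu\rho+\frac12\rho\,(V*\rho)+\frac25\tilde\gamma_Q\rho^{5/2}\right].\tag{1}
$$

The interaction is $V(k)=\tilde g+\tilde g_{dd}\,w(k\ell)$, where

$$
w(x)=2-3\sqrt{\pi/2}\;x\,e^{x^2/2}\,\mathrm{erfc}(x/\sqrt2)=-1+3x^{-2}+O(x^{-4}).
$$

A uniform gas of density $n$ has the spectrum $\hbar^2\omega^2=2\varepsilon_kW(k)$, with $\varepsilon_k=\hbar^2k^2/2m$ and $W=\varepsilon_k/2+nV(k)+\frac32\tilde\gamma_Qn^{3/2}$. For $k\ell\gg1$,

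$$
W(k)=-r+\frac{\varepsilon_0}{2}\left(\frac{k}{k_0}-\frac{k_0}{k}\right)^2,\qquad k_0^4=\frac{12mn\tilde g_{dd}}{\hbar^2\ell^2},\tag{2}
$$

where $\varepsilon_0=\varepsilon_{k_0}$ and $r=-W(k_0)$. This thick-cloud limit is the relevant one: $(k_0\ell)^2$ is of order $\mu/\hbar\omega_z$, which is about 66 in Ref. [8].

We define the control parameters

$$
\delta=\frac{\tilde\gamma_Qn^{3/2}}{\varepsilon_0}-1,\qquad \lambda=\frac{r}{\varepsilon_0\delta^2}.\tag{3}
$$

The critical point, where quantum fluctuations cancel the cubic term of the kinetic energy [5], is $r=\delta=0$. Honeycombs occur for $\delta>0$.

### B. Ground and metastable states

Let $\mathbf n_1,\mathbf n_2,\mathbf n_3$ be unit vectors $120^\circ$ apart, and write

$$
\rho=n\Big[1-\alpha\sum_j\big(a_je^{ik_0\mathbf n_j\cdot\mathbf x}+\text{c.c.}\big)+O(\delta^2)\Big],\qquad\alpha=\tfrac43\delta .
$$

For the envelopes $a_j$ we measure length in $\xi=\sqrt2/(\delta k_0)$ and time in $\xi/c$, with $c=\hbar k_0/m$. The unit of energy density is $U_0=\frac{16}{9}n\varepsilon_0\delta^4$. Appendix A shows that, up to relative corrections $O(\delta)$ and $O((k_0\ell)^{-2})$, the energy density is

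$$
\mathcal H=\sum_j\left(|\dot a_j|^2+|D_j|^2\right)+U,\qquad D_j=-i\partial_ja_j+\kappa\,a_k^*a_l^*,\tag{4}
$$

$$
U=\sum_j\left(\tfrac12|a_j|^4-\lambda|a_j|^2\right)+2\sum_{i<j}|a_i|^2|a_j|^2-2\,\mathrm{Re}\,(a_1a_2a_3).\tag{5}
$$

Here $\partial_j=\mathbf n_j\cdot\nabla$, $\{j,k,l\}=\{1,2,3\}$ and $\kappa=\sqrt2/3$. Only the parameter $\lambda$ remains.

Both phases satisfy $D_j=0$. Stripes have $a_1=\sqrt\lambda$, $a_2=a_3=0$ and $U=-\lambda^2/2$. The honeycomb has

$$
a_j=R\,e^{-i\kappa R\,\mathbf n_j\cdot\mathbf x},\qquad\lambda=5R^2-R,\qquad U=R^3-\tfrac{15}{2}R^4 ,\tag{6}
$$

so its wave number is smaller than that of the stripes by the fraction $R\delta/3$.

The energy difference $\frac12R^2(10R^2-8R+1)$ turns positive at $R=(4+\sqrt6)/10$. Appendix B shows that the honeycomb is linearly stable at all envelope wavelengths up to $R=1$, and unstable beyond. It is therefore a false vacuum for

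$$
\frac{7+3\sqrt6}{10}<\lambda<4 .\tag{7}
$$

In particular, the shear instability reaches the critical point along the parabola $r=4\varepsilon_0\delta^2$. In a rigid cell the honeycomb would remain a local minimum up to $\lambda=72/5$. A rigid-cell bounce thus retains a nonzero action at the true instability.

The shear and second sound speeds of the honeycomb are

$$
c_t^2=\frac{c^2}{4}\,\frac{9(1-R)}{9-5R},\qquad c_-^2=c_t^2+\frac{c^2}{2}\,\frac{90R-9}{92R-9}.\tag{8}
$$

These give $(c_-^2-c_t^2)^{1/2}\approx0.70\,c$, almost independently of $R$. For the honeycomb of lattice constant $5.38\,\mu$m in Ref. [15] this is $0.36$ mm/s. The three-dimensional calculation tabulated there gives $0.34$ mm/s.

### C. Dynamics

The simulations of Ref. [8] solve a projected form of

$$
i\hbar\,\partial_t\psi=(1-i\gamma)\,\delta\Omega/\delta\psi^*+\zeta ,
$$

with white noise $\zeta$ of strength $2\hbar\gamma k_BT$. This is a classical Langevin equation with stationary weight $e^{-\Omega/k_BT}$. Its weak-noise decay exponent is $\Delta\Omega/k_BT$ for any fixed $\gamma>0$, where $\Delta\Omega$ is the lowest barrier [2]. It contains no quantum tunneling. We calculate the bounce as well, to decide which mechanism governs the real gas.

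Without noise, and for $\gamma\lesssim\delta$, the envelopes obey

$$
\ddot a_j+\eta\,\dot a_j=i\partial_jD_j-\kappa\,(D_k^*a_l^*+D_l^*a_k^*)-\frac{\partial U}{\partial a_j^*},\qquad\eta=\frac{\gamma}{\sqrt2\,\delta}.\tag{9}
$$

## III. Bubble formation

### A. Critical bubble

The following reduction holds anywhere along the shear instability line, and does not require small $\delta$. Let $\mathbf u$ be the lattice displacement in physical units, with the $x$ axis along a primitive reciprocal lattice vector. Define the shear strain

$$
e=(\partial_x+i\partial_y)(u_x+iu_y).
$$

The shear branch has the long-wavelength dispersion

$$
\rho_n\omega^2=\tilde\mu k^2+K(\theta)k^4,\qquad K(\theta)=K_0+K_6\cos6\theta .
$$

Here $\tilde\mu=\rho_nc_t^2$ is the shear modulus, $\rho_n$ the normal mass density and $\theta$ the direction of $\mathbf k$. A uniform shear costs $\frac12\tilde\mu|e|^2-\frac13g_3\,\mathrm{Re}\,e^3$ per unit area. All these coefficients follow from unit-cell calculations.

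We assume that $\tilde\mu$ is the only stiffness that vanishes, that $g_3\ne0$, and that $K(\theta)>0$. The last condition corresponds to the anomalous dispersion reported in Refs. [8,16]. As $\tilde\mu\to0$, the Euclidean action reduces to a functional of the transverse displacement alone (Appendix C):

$$
S=\frac12Q-\frac{g_3}{3}C,\qquad C=\mathrm{Re}\!\int e^3,\qquad Q=\int\Big(\frac{\rho_n\omega^2}{k^2}+\tilde\mu+K(\theta)k^2\Big)|\hat e|^2 .\tag{10}
$$

Fourier integrals include a factor $1/2\pi$ per dimension. Transversality imposes the nonlocal constraint $\hat e=ie^{2i\theta}\hat f$, where $f=\nabla\times\mathbf u$ is real. For static fields, the same expression without the time integral is the excess grand potential.

Near the critical point all three assumptions hold, and Appendix B gives

$$
\tilde\mu=\tfrac23n\varepsilon_0\delta^2(4-\lambda),\qquad g_3=-\tfrac92n\varepsilon_0\delta,\qquad\rho_n=\tfrac{16}{3}mn\delta^2,\qquad K=\frac{3\hbar^2n}{20m}(8-3\cos6\theta).\tag{11}
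$$

Every path from $e=0$ to a configuration with $S<0$ crosses the surface $Q=g_3C$, on which $S=Q^3/(6g_3^2C^2)$. On a straight ray from the origin, this crossing is the maximum of $S$. The lowest pass is therefore

$$
S_*=\inf_{f}\frac{Q^3}{6g_3^2C^2}.\tag{12}
$$

For static fields $S_*$ is the barrier $\Delta\Omega$. For time-dependent fields it is the usual minimax definition of the bounce action $B$. Every nontrivial finite-action solution satisfies $Q=g_3C$, so none has a smaller action.

Rescaling Eq. (10) shows that the critical bubble has a radius of order $\sqrt{K_0/\tilde\mu}$ and a strain of order $\tilde\mu/|g_3|$. Near the instability it is a wide patch of slightly sheared honeycomb, and stripes appear only after the barrier has been crossed. This offers a natural reason why the stripe detector of Ref. [8] registered no critical size.

### B. Bubble front speed

We return to the envelope units. With $p_j=\dot a_j$, Eq. (9) and the definition of $D_j$ give

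$$
(\partial_t\mp\partial_j)(p_j\pm iD_j)=P_j^\pm ,
$$

where $P_j^\pm$ are polynomials in $a,p,D$ and their conjugates, with no derivatives. The characteristic velocities of this semilinear system are $0$ and $\pm\mathbf n_j$. A local disturbance therefore stays within a hexagon with vertices $\pm ct\,\mathbf n_j$, and a front with normal $\hat{\mathbf n}$ obeys

$$
\mathrm v\le c\,\max_j|\mathbf n_j\cdot\hat{\mathbf n}|.
$$

This causal limit does not depend on $\lambda$. The softening in Eq. (8) affects only long waves. Even at $R=1$, where $c_t=0$, the shear branch along $\mathbf n_1$ is $\omega=\sqrt{k^2/4+\kappa^2}-\kappa$. Its group velocity approaches $c/2$ for $k\xi\gg1$.

Now consider a steady planar front with both patterns at rest,

$$
a_j=e^{-i\kappa R\,\mathbf n_j\cdot\mathbf x}\,\tilde a_j(z),\qquad z=\hat{\mathbf n}\cdot\mathbf x-(\mathrm v/c)\,t.
$$

The stripes behind it inherit the honeycomb wave number and have energy $-\frac12(\lambda-\kappa^2R^2)^2$. Equation (9) dissipates energy at the rate $2\eta\sum_j|\dot a_j|^2$. The energy flux is linear in $\dot a_j$ and vanishes on both sides. Integrating across the front gives

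$$
\frac{\mathrm v}{c}=\frac{\Delta}{2\eta N},\qquad N=\sum_j\int|\tilde a_j'|^2dz,\qquad\Delta=\frac{R^2}{2}\Big(\frac{634}{81}R^2-\frac{68}{9}R+1\Big).\tag{13}
$$

The drive $\Delta$ is positive and increasing for $R>0.81$, and reaches $103/162$ at the instability. A front for which $N$ stays bounded therefore cannot follow $c_t$ to zero, in line with the trend seen in Ref. [8]. We have not calculated $N$, so Eq. (13) is a sum rule and not a closed formula for $\mathrm v$.

## IV. Decay rates

### A. Barrier and bounce in the plane

Measure strain in $\tilde\mu/g_3$, length in $\sqrt{K_0/\tilde\mu}$ and time in $\sqrt{\rho_nK_0}/\tilde\mu$. Equation (12) then gives the exponents of $\Gamma\sim e^{-\Delta\Omega/k_BT}$ and $\Gamma\sim e^{-B/\hbar}$:

$$
\boxed{\;\Delta\Omega=\mathcal C_T\,\frac{K_0\,\tilde\mu^2}{g_3^2}\propto c_t^4,\qquad B=\mathcal C_Q\,\frac{\rho_n^{1/2}K_0^{3/2}\,\tilde\mu}{g_3^2}\propto c_t^2\;}\tag{14}
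$$

Relative corrections are of first order in $\tilde\mu$. The numbers $\mathcal C_T$ and $\mathcal C_Q$ depend only on $K_6/K_0$. With $\chi=(1-K_6^2/K_0^2)^{1/2}$, Appendix D proves

$$
\frac{64\pi}{27}\,\chi\le\mathcal C_T\le\frac{81\pi}{4},\qquad\frac{1024\pi}{81}\,\chi^2\le\mathcal C_Q\le36\sqrt3\,\pi^2 .\tag{15}
$$

The lower bounds hold for bubbles of any shape, including needles and laminates. They show that no such shape changes the powers in Eq. (14).

The modulus generically crosses zero linearly at the instability density $n_s$, as it does in Eq. (11). The thermal exponent then grows as $(n-n_s)^2/T$ and the quantum exponent as $n-n_s$. As usual, these exponents control the rate only while they are large compared with unity.

Near the critical point, Eq. (11) gives $\chi=\sqrt{55}/8$, and for $4-\lambda\ll1$,

$$
0.18\le\frac{\Delta\Omega}{(\hbar^2n/m)\,\delta^2(4-\lambda)^2}\le1.68,\qquad 6.8\le\frac{B/\hbar}{(n/k_0^2)\,\delta\,(4-\lambda)}\le124 .\tag{16}
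$$

### B. Thermal versus quantum decay

The two exponents are equal at $k_BT_\times=\hbar\Delta\Omega/B$. Combining the upper bound on $\Delta\Omega$ with the lower bound on $B$ gives

$$
k_BT_\times\le\frac{1.61}{\chi^2}\,\frac{\hbar\tilde\mu}{\sqrt{\rho_nK_0}} .\tag{17}
$$

Near the critical point this is less than $\frac12\varepsilon_0\delta(4-\lambda)$.

As an illustration, take $^{164}$Dy with $n=2500\,\mu\mathrm m^{-2}$ and an assumed lattice constant of $4.5\,\mu$m, so that $\varepsilon_0/k_B\approx3.8$ nK. The 5% mismatch of periods reported in Ref. [8] corresponds to $\delta\approx0.15$. At $\lambda=3.5$ we find

$$
\Delta\Omega/k_B\le70\ \text{nK},\qquad B/\hbar\ge490,\qquad T_\times<0.15\ \text{nK}.
$$

At 5 nK the thermal exponent is at most 14. The expansions are only semiquantitative at these parameters, but the two exponents differ by a factor of at least 35. We conclude, in contrast to Ref. [8], that decay at nanokelvin temperatures is thermally activated.

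### C. Closed-form exponent on a cylinder

Let the gas be long in one direction and periodic in the other, with circumference $L_\perp\ll\sqrt{K_0/\tilde\mu}$. Only fields that vary along the axis remain soft. Let $\theta$ be the direction of the axis, and set $K=K(\theta)$ and $g_\theta=g_3\sin6\theta$. We require $g_\theta\neq0$. For example, wrapping along $3\mathbf a_1+\mathbf a_2$, with primitive lattice vectors $60^\circ$ apart, gives $|\sin6\theta|=0.99$.

The saddle-point equation is now integrable (Appendix E). The critical bubble is a $\mathrm{sech}^2$ shear band with

$$
\Delta\Omega=\frac65\,\frac{L_\perp K^{1/2}\tilde\mu^{5/2}}{g_\theta^2}.\tag{18}
$$

Below $k_BT_c=\sqrt3\,\hbar\tilde\mu/(8\pi\sqrt{\rho_nK})$, periodic instantons branch off from this band. For $\sqrt3/2\le\nu\le1$, their action and temperature are

$$
S=\frac{8\pi}{5}\Big(\frac3\nu-6\nu+8\nu^3\Big)\frac{L_\perp\rho_n^{1/2}K\tilde\mu^{3/2}}{g_\theta^2},\qquad k_BT=\frac{\hbar\tilde\mu\,\nu\sqrt{1-\nu^2}}{2\pi\sqrt{\rho_nK}} .\tag{19}
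$$

The exponent $S/\hbar$ joins $\Delta\Omega/k_BT$ with continuous slope at $T_c$. At $T=0$ the branch ends in a bounce with

$$
B=8\pi L_\perp\rho_n^{1/2}K\tilde\mu^{3/2}/g_\theta^2 .
$$

This end point is the Kadomtsev–Petviashvili lump, which has exactly one negative mode [17]. As is customary, we take the branch connecting it to the static band to be the dominant one.

## V. Conclusions

Near its instability, the honeycomb false vacuum decays through an extended shear deformation that a rigid unit cell excludes. The exponents scale as $c_t^4$ for thermal decay and $c_t^2$ for quantum decay, and the thermal channel dominates at nanokelvin temperatures. Plotting simulated values of $\ln\Gamma$ against $c_t^4/T$ would test the first law directly. Equation (18) provides a test with no undetermined number in the exponent.

Three things remain open. The planar constants are bracketed only within factors of about 9 and 18, although Eq. (12) defines them precisely. We have not calculated the fluctuation prefactor. The actual front speed requires the profile entering Eq. (13).

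## Appendix A: Derivation of the envelope theory

Put $\rho=n(1+s)$. Per unit $n$, the quantum pressure contributes $(\hbar^2/8m)(\nabla s)^2(1-s+s^2)$ through fourth order. The nonlinear part of the quantum-fluctuation term is

$$
(1+\delta)\,\varepsilon_0\left(\tfrac34s^2+\tfrac18s^3-\tfrac1{64}s^4\right).
$$

We use $\int s^p(\nabla s)^2=-\int s^{p+1}\nabla^2s/(p+1)$, set $\varepsilon_0=1$ and write $x_i=k_i^2/k_0^2$. The vertices multiplying $s^3/3!$ and $s^4/4!$ are

$$
W_3=\frac{3(1+\delta)-\sum_{i=1}^3x_i}{4},\qquad W_4=\frac12\sum_{i=1}^4x_i-\frac38(1+\delta).
$$

Insert $s=\sum_jA_je^{ik_0\mathbf n_j\cdot\mathbf x}+\text{c.c.}$, with $A_j$ and $\nabla/k_0$ of order $\delta$. On each mode $x_j=1+y_j+O(\delta^2)$, where $y_j=-2i\partial_j/k_0$. The direct quartic term has $W_4=13/8$ and equals

$$
\tfrac{13}{32}\sum_j|A_j|^4+\tfrac{13}{8}\sum_{i<j}|A_i|^2|A_j|^2 .
$$

Two primary modes drive a harmonic $Z$ at squared wave number $x$. Its vertex is $W_3=(1-x)/4$ and its stiffness is $W=(x-1)^2/2x$, so $W_3^2/W=x/8$. There are three cases.

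- For $x=4$, minimizing $W|Z|^2+\frac12W_3(A_j^2Z^*+\text{c.c.})$ gives $-\frac18|A_j|^4$.
- For $x=3$, minimizing $W|Z|^2+W_3(A_iA_j^*Z^*+\text{c.c.})$ gives $-\frac38|A_i|^2|A_j|^2$.
- The slowly varying density has $W\gtrsim\min\{(k_0\ell)^2,\delta^{-2}\}$, and contributes only at the neglected order.

The static energy at order $\delta^4$, in units of $n\varepsilon_0$, is thus

$$
\sum_j\Big(\tfrac12|y_jA_j|^2-\lambda\delta^2|A_j|^2+\tfrac9{32}|A_j|^4\Big)+\tfrac54\sum_{i<j}|A_i|^2|A_j|^2+\Big[\tfrac{3\delta}{4}A_1A_2A_3-\tfrac14\sum_j(y_jA_j)A_kA_l+\text{c.c.}\Big].
$$

The gradient terms combine into $\frac12\sum_j|y_jA_j-\frac12A_k^*A_l^*|^2$, which changes the coefficient $\frac54$ to $\frac98$.

By the continuity equation, the flow energy density is $(mn/k_0^2)\sum_j|\partial_tA_j|^2$ at this order. Substituting $A_j=-\alpha a_j$ gives Eqs. (4) and (5).

For the damping, let $\vartheta$ be the condensate phase. The linearized equations are

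$$
\hbar\dot s=2\varepsilon_k\vartheta-2\gamma Ws,\qquad\hbar\dot\vartheta=-Ws-\gamma\varepsilon_k\vartheta .
$$

Eliminating $\vartheta$ gives the friction rate $\gamma(\varepsilon_k+2W)/\hbar\simeq\gamma\varepsilon_0/\hbar$. Nonlinear corrections to it carry another factor of $\delta$. Multiplying by $\xi/c=\hbar/(\sqrt2\,\delta\varepsilon_0)$ gives $\eta$.

## Appendix B: Excitations and metastability

Perturb Eq. (6) by replacing $R$ in the modulus with $R+b_j$ and adding phases $\phi_j$. Write $\Phi=\sum_j\phi_j$ and $b_j=\bar b+d_j$, with $\sum_jd_j=0$. The kinetic energy is $\sum_j(\dot b_j^2+R^2\dot\phi_j^2)$. Since $D_j=0$ in the background, the quadratic static energy is

$$
\sum_j\Big[(\partial_jb_j+\kappa R^2\Phi)^2+R^2(\partial_j\phi_j+\kappa\bar b-2\kappa d_j)^2+M_s\bar b^2+M_dd_j^2\Big]+R^3\Phi^2,\tag{B1}
$$

where $M_s=R(10R-1)$ and $M_d=2R(1-R)$.

**Stability.** For $1/10<R\le1$, every term of (B1) is nonnegative. For $R>1$, a long transverse wave with $d_j=\partial_j\phi_j/2\kappa$ has negative energy. A rigid cell imposes $\partial_j\phi_j=0$. The stiffness of $d_j$ is then $M_d+4\kappa^2R^2$, which vanishes only at $R=9/5$, that is, at $\lambda=72/5$.

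**Sound.** At long wavelengths $\Phi=0$ and $\phi_j=-k_0\mathbf n_j\cdot\mathbf u$. With $b_j$ frozen, the traceless part of $\partial_j\phi_j$ contributes $c^2/4$ to both squared speeds. The trace adds $c^2/2$ to the longitudinal one. Minimizing over $d_j$ and $\bar b$ multiplies these contributions by $M_d/(M_d+4\kappa^2R^2)$ and $M_s/(M_s+\kappa^2R^2)$, respectively. This gives Eq. (8).

For a wave along $\mathbf n_1$, the sector $d_2=-d_3$, $\phi_2=-\phi_3$ decouples. At $R=1$ it obeys

$$
(k^2/4+4\kappa^2-\omega^2)(k^2/4-\omega^2)=\kappa^2k^2 ,
$$

whose lower root is quoted in Sec. III B.

**Elastic coefficients.** As $R\to1$, the soft mode makes the second square in (B1) vanish at leading order. With $\theta_j$ the angle of $\mathbf n_j$,

$$
\bar b=0,\qquad d_j=\frac{\partial_j\phi_j}{2\kappa}=-\frac1\alpha\,\mathrm{Re}\big[e\,\exp(-2i\theta_j)\big].
$$

Hence $\sum_jd_j^2=3|e|^2/2\alpha^2$ and $d_1d_2d_3=-\mathrm{Re}\,e^3/4\alpha^3$.

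Minimizing (B1) over $\Phi$ leaves the gradient energy

$$
\sum_j(\partial_jd_j)^2-\tfrac2{15}\Big(\sum_j\partial_jd_j\Big)^2 .
$$

For a transverse plane wave $d_j\propto\sin2\beta_j$, where $\beta_j=\theta-\theta_j$. We have

$$
\sum_j\cos^2\!\beta_j\,\sin^22\beta_j=\tfrac34-\tfrac38\cos6\theta,\qquad\sum_j\cos\beta_j\,\sin2\beta_j=\tfrac32\sin3\theta .
$$

The gradient energy is therefore $\hat Kk^2\sum_jd_j^2$, with $\hat K=\frac25-\frac3{20}\cos6\theta$.

The cubic part of $U$ is $-(2+6R)d_1d_2d_3\to-8d_1d_2d_3$. The terms $|D_j|^2$ add no cubic term without gradients, because the linear part of $D_j$ vanishes on a uniform soft mode.

Restoring units,

$$
\tilde\mu=\frac{3U_0M_d}{\alpha^2},\qquad K=\frac{3U_0\xi^2\hat K}{\alpha^2},\qquad g_3=-\frac{6U_0}{\alpha^3},\qquad\rho_n=3mn\alpha^2 .
$$

With $M_d\simeq\frac29(4-\lambda)$, this is Eq. (11).

## Appendix C: Derivation of the soft-mode action

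After the gapped modes are eliminated, a supersolid is described by $\mathbf u$, the mean density and the superfluid phase [18]. We expand about the optimal lattice at fixed chemical potential, so there is no term linear in strain.

Let $\tilde\mu=O(\epsilon)$, and scale $f\sim\epsilon$, $k\sim\epsilon^{1/2}$ and $\omega\sim\epsilon$. All four terms of Eq. (10) then have density $O(\epsilon^3)$. The remaining terms are smaller or absent:

1. Sixfold and mirror symmetry allow only $\mathrm{Re}\,e^3$ as a cubic invariant of the shear strain. Inversion forbids terms with an odd number of additional gradients.
2. Local rotations enter through the nonlinear strain. In the shear energy they give $\tilde\mu f^3=O(\epsilon^4)$. The terms $f^4$, $k^2f^3$, $k^4f^2$ and $f\dot{\mathbf u}^2$ are also $O(\epsilon^4)$.
3. Let $\Sigma$ denote $\nabla\cdot\mathbf u$ or the density change. These fields have stiffness of order one. Hexagonal elasticity is isotropic at lowest order, so they couple to the soft mode only through $\Sigma k^2f$ and $\Sigma f^2$. Thus $\Sigma=O(\epsilon^2)$, and its contribution is $O(\epsilon^4)$. The nonanalytic dipolar term proportional to $|k|$ multiplies only the squared density change.
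4. A transverse velocity does not couple linearly to the superflow. Continuity then makes the superflow of order $(\omega/k)\epsilon^2$, with energy $O(\epsilon^5)$.

This gives Eq. (10) with relative error $O(\epsilon)$. On the cylinder, modes that vary around the circumference have stiffness of order $K_0/L_\perp^2\gg\tilde\mu$ and are eliminated in the same way as $\Sigma$.

## Appendix D: Bounds on the exponents

**Lower bounds.** The sharp Hausdorff–Young inequality [19] states that a complex function on $\mathbb R^d$ satisfies

$$
\int|e|^3\le\Big(\frac{\sqrt3}{2}\Big)^d\Big(\int|\hat e|^{3/2}\Big)^2 .
$$

Write $Q=\int|\hat e|^2/G$. Hölder's inequality gives $\int|\hat e|^{3/2}\le Q^{3/4}(\int G^3)^{1/4}$. Since $|C|\le\int|e|^3$,

$$
\frac{Q^3}{C^2}\ge\frac{(4/3)^d}{\int G^3}.\tag{D1}
$$

Let $\langle\cdot\rangle$ be the average over $\theta$. In the static case $d=2$ and $G^{-1}=\tilde\mu+Kk^2$, so

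$$
\int G^3=\frac{\langle K^{-1}\rangle}{8\pi\tilde\mu^2},\qquad\langle K^{-1}\rangle=\frac1{\chi K_0}.
$$

For the bounce $d=3$. Integrating first over $\omega$,

$$
\int G^3=\frac{1}{(2\pi)^3}\,\frac{3\pi}{8\sqrt{\rho_n}}\int d\theta\int_0^\infty\frac{k^2\,dk}{(\tilde\mu+Kk^2)^{5/2}}=\frac{\langle K^{-3/2}\rangle}{32\pi\sqrt{\rho_n}\,\tilde\mu}.
$$

Since $\langle K^{-2}\rangle=\chi^{-3}K_0^{-2}$, the Cauchy–Schwarz inequality gives $\langle K^{-3/2}\rangle\le\chi^{-2}K_0^{-3/2}$. Inserting these results into (D1) and (12) gives the lower bounds in Eq. (15).

**Upper bounds.** For a real radial function $h$, take $\hat f=-\sin2\theta\,\hat h$. This $f$ is real, and $\hat e=\frac12(1-e^{4i\theta})\hat h$. In real space, with polar angle $\varphi$,

$$
e=\tfrac12\big(h-h_4\,e^{4i\varphi}\big),
$$

where $h_4$ is radial. All terms of $e^3$ containing $h_4$ vanish on angular integration, so $C=\frac18C_h$ with $C_h=\int h^3$.

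Also $\langle\sin^22\theta\rangle=\frac12$ and $\langle\sin^22\theta\cos6\theta\rangle=0$. Hence $Q=\frac12Q_h$, where $Q_h$ is the form (10) evaluated on $h$ with $K=K_0$. It follows that

$$
Q^3/C^2=8\,Q_h^3/C_h^2 .
$$

Choose $\hat h=e^{-\sigma k^2}$. In the static case,

$$
Q_h=\frac{\tilde\mu}{8\pi\sigma}+\frac{K_0}{16\pi\sigma^2},\qquad C_h=\frac1{48\pi^2\sigma^2}.
$$

Taking $\sigma=K_0/\tilde\mu$ gives $Q_h^3/C_h^2=\frac{243}{16}\pi K_0\tilde\mu^2$, and so $\mathcal C_T\le81\pi/4$.

For the bounce, let $\sigma=\sigma_0(1+\tau^2/\tau_0^2)$. The inertial term $\rho_n\dot\sigma^2/(16\pi\sigma^2)$ is integrable in $\tau$, and

$$
Q_h=\frac{\rho_n}{8\tau_0}+\frac{\tilde\mu\tau_0}{8\sigma_0}+\frac{K_0\tau_0}{32\sigma_0^2},\qquad C_h=\frac{\tau_0}{96\pi\sigma_0^2}.
$$

Taking $\sigma_0=K_0/6\tilde\mu$ and $\tau_0^2=\rho_nK_0/3\tilde\mu^2$ gives $Q_h^3/C_h^2=27\sqrt3\,\pi^2\rho_n^{1/2}K_0^{3/2}\tilde\mu$. Hence $\mathcal C_Q\le36\sqrt3\,\pi^2$.

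## Appendix E: Instantons on the cylinder

For a transverse displacement $u(x,\tau)$ with $x$ along the axis, $\mathrm{Re}\,e^3=\sin6\theta\,(\partial_xu)^3$. Set

$$
x=\sqrt{K/\tilde\mu}\;X,\qquad\tau=\frac{\sqrt{\rho_nK}}{\tilde\mu}\,Y,\qquad\partial_xu=\frac{\tilde\mu}{g_\theta}\,F_X .
$$

The action is $L_\perp\rho_n^{1/2}K\tilde\mu^{3/2}/g_\theta^2$ times

$$
\mathcal S=\int dX\,dY\left(\tfrac12F_Y^2+\tfrac12F_X^2+\tfrac12F_{XX}^2-\tfrac13F_X^3\right).
$$

With $F=6\,\partial_X\ln\Theta$, the Euler–Lagrange equation holds if

$$
(\mathsf D_X^4-\mathsf D_X^2-\mathsf D_Y^2)\,\Theta\cdot\Theta=0,
$$

where $\mathsf D$ denotes the Hirota derivative. Substituting $\Theta=\cosh qX-b\cos\varpi Y$ gives two conditions,

$$
\varpi^2=q^2(1-q^2),\qquad b^2=\frac{1-4q^2}{1-q^2},\qquad0<q\le\tfrac12 .
$$

These are Zaitsev's periodic solutions. As $q\to0$ they tend to the lump $\Theta\propto X^2+Y^2+3$ [20]. At $q=\frac12$ they reduce to the static band $F_X=\frac32\mathrm{sech}^2(X/2)$. Its energy is $6/5$, which gives Eq. (18).

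To find the conserved energy $E$, continue from the turning point $Y=\pi/\varpi$ to real time $t$. Then $\Theta=\cosh qX+b\cosh\varpi t$. At late times this separates into two solitons,

$$
F_X=\tfrac32q^2\,\mathrm{sech}^2\big[\tfrac q2(X\mp\nu t)+\text{const}\big],\qquad\nu=\sqrt{1-q^2}.
$$

Each has $\int F_X^2=6q^3$, $\int F_{XX}^2=\frac65q^5$ and $\int F_X^3=\frac{36}5q^5$. Therefore

$$
E=2\left[3(1+\nu^2)q^3+\tfrac35q^5-\tfrac{12}5q^5\right]=\tfrac{12}5\,q^3(1+4\nu^2).
$$

The period is $P=2\pi/(q\nu)$. The Hamilton–Jacobi relation $d\mathcal S/dP=E$ becomes

$$
\frac{d\mathcal S}{d\nu}=\frac{24\pi}{5}\,\frac{(1+4\nu^2)(2\nu^2-1)}{\nu^2}.
$$

Integrating from $\nu=\sqrt3/2$, where $\mathcal S=\frac65P$, gives Eq. (19).
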